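# Optimal instantaneous bandwidth from a singly pumped bank of Josephson dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Josephson dimer amplifiers give non-degenerate gain of 20 dB, but only over about 10 MHz. We show analytically that $n$ dimers, connected in parallel to one port and driven by one pump tone, can form a stable, quantum-limited amplifier whose instantaneous bandwidth grows linearly with $n$. If the pump shifts each nonlinear resonator by an angular frequency $g$, the bandwidth at flat gain $G_0$ approaches $ng/\mathrm{arccosh}\sqrt{G_0}$. We prove that no network of $n$ Kerr resonators with the same shifts can exceed this value, whatever its matching circuit or periodic pump waveform. For $g/2\pi=130$ MHz, an explicit four-dimer design has a gain between 20 and 23.7 dB over two lobes of 286 MHz each. This is about 30 times the bandwidth measured on a single dimer at a similar shift, and it exceeds the limit for any single Kerr dimer, including double-pumped ones. All results are derived in the coupled-mode model.

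## I. Introduction

Frequency-multiplexed qubit readout calls for amplifiers that combine low noise with a wide band. Building on the Bose–Hubbard dimer of Eichler *et al.* [1], Winkel *et al.* [2] split a Josephson junction array with a capacitor and pumped it between two hybridized modes. The device needs one port and one pump, and it keeps the pump far from the signal. At the operating point used for qubit readout it gave 23.2 dB over 9.2 MHz. Multimode arrays can be tuned over several GHz [2–4], but tuning does not widen the band available at a given moment. Sivak *et al.* [3] conjectured that overlapping array modes could merge into one broad gain profile.

Two routes to wider resonant amplifiers are established. The first is impedance matching [5,6], recently realized with arrays of unequal junction elements [7]. The second balances gain against detuning or frequency conversion [8]. In this way Zapata *et al.* [9] obtained a sixfold increase in bandwidth at 20 dB from a double-pumped Kerr dimer. Traveling-wave amplifiers reach GHz bandwidths, using thousands of pumped cells and phase matching [10].

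A fair comparison of such designs must fix the pump strength. Higher-order nonlinearities limit the Kerr shift $g$ that a junction resonator tolerates. We therefore ask for the largest total bandwidth $B_{\max}$ (in Hz, counting signal and idler lobes) over which $n$ Kerr resonators, each shifted by at most $g$, can provide a power gain of at least $G_0$. We find

$$
\Big[1-O\big(\sqrt{\ln n/n}\big)\Big]\frac{ng}{r_0}\;\le\;B_{\max}\;\le\;\frac{ng}{r_0},\qquad r_0=\mathrm{arccosh}\sqrt{G_0}. \tag{1}
$$

The upper bound allows any linear network, any number of ports and any periodic pump. The lower bound is reached with one port, one pump tone and no internal circulators. At equal $g$, this design exceeds the best possible matched single-resonator amplifier by a factor approaching $n$, and the best possible multiply pumped dimer by a factor approaching $n/2$.

Gain-bandwidth limits for a single pumped element are classical [11,12], and matching bounds are known for several passive loads [13]. Our upper bound is also related to limits on the rate at which quadratic Hamiltonians create squeezing [14]. The synthesis uses Darlington's idea of shifting the complex frequency [15]. To our knowledge, the new results are the bound for arbitrary pumped networks and the exactly solvable single-pump circuit that attains it.

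Section II explains the concept and Sec. III solves the circuit model. Section IV gives the design procedure. Section V contains the bandwidth limit and the designs that approach it, Sec. VI treats noise, and Sec. VII concludes. Proofs are in the appendices.

## II. Concept

Dimer $k$ consists of a linear resonator $a_k$, attached to the common port, and a Kerr resonator $b_k$, attached only to $a_k$. The couplings $J_k$ differ from dimer to dimer, so the mode pairs near $\omega_p\pm J_k$ form two combs on either side of the pump frequency $\omega_p$.

Two properties make this circuit work. First, every $a_k$ is resonant with the pump. The pump amplitude in $b_k$ is then fixed by the field at the port, independently of the Kerr shifts, and one tone can bring all dimers to their operating points together.

Second, for one field quadrature each dimer presents an admittance with negative real part, and these admittances add. We choose them so that the reflection coefficient nearly factorizes into $n$ terms. Gains in dB then add as they would in a cascade of $n$ amplifiers, which would need a circulator and a pump feed for each stage.

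Appendix F treats the case in which the $a_k$ are also nonlinear, as in Ref. [2].

## III. Circuit model

We use the rotating-wave Kerr model of Refs. [1,2,9], Markovian ports and linearization about a classical pump. In the frame rotating at $\omega_p$,

$$
\frac{H}{\hbar}=\sum_{k=1}^n\Big[2g\,b_k^\dagger b_k-\frac{K_k}{2}b_k^{\dagger2}b_k^2+iJ_k\big(b_k^\dagger a_k-a_k^\dagger b_k\big)\Big]. \tag{2}
$$

Thus each unpumped $b_k$ lies $2g$ above the pump. With port coupling rates $\kappa_k$, the equations of motion are

$$
\begin{aligned}
\dot a_k&=-J_kb_k-\sqrt{\kappa_k}\,w, &\quad \dot b_k&=J_ka_k-i(2g-K_kb_k^\dagger b_k)b_k,\\
w&=a_{\rm in}+\tfrac12\sum_k\sqrt{\kappa_k}\,a_k, & a_{\rm out}&=2w-a_{\rm in}.
\end{aligned}\tag{3}
$$

We choose the Kerr coefficients, for example through the number of junctions in each resonator, as

$$
K_k=\chi J_k^2/\kappa_k, \tag{4}
$$

with an arbitrary common constant $\chi>0$.

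Let $\alpha_k,\beta_k$ be the steady pump amplitudes. The first equation in (3) gives $\beta_k=-\sqrt{\kappa_k}\,w/J_k$. All $\beta_k$ therefore have the same phase and, by Eq. (4), the same Kerr shift $\tilde g=K_k|\beta_k|^2=\chi|w|^2$. The second equation gives $\alpha_k=i(2g-\tilde g)\beta_k/J_k$. Inserting this into the definition of $w$ yields

$$
\chi|\alpha_{\rm in}|^2=\tilde g\,\big[1+(2g-\tilde g)^2\tau^2\big],\qquad \tau=\sum_k\frac{\kappa_k}{2J_k^2}. \tag{5}
$$

The smallest slope of the right-hand side is $1-4g^2\tau^2/3$. Hence **the pump steady state is unique at every power if $g\tau\le\sqrt3/2$.**

We operate at $\tilde g=g$, where the cross-Kerr shift cancels the detuning $2g$, and choose the pump phase so that $i\beta_k^2>0$. The fluctuations obey $\delta\dot b_k=J_k\delta a_k+g\,\delta b_k^\dagger$. The quadratures $c^\pm=\delta c\pm\delta c^\dagger$ of each field $c$ then decouple:

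$$
\dot a_k^\pm=-J_kb_k^\pm-\sqrt{\kappa_k}\,w^\pm,\qquad \dot b_k^\pm=J_ka_k^\pm\pm g\,b_k^\pm. \tag{6}
$$

For a signal detuned by $\nu$ from the pump, set $s=-i\nu$. The quadratures are reflected with coefficients

$$
S_\pm=\frac{1-y_\pm}{1+y_\pm},\qquad y_\pm(s)=\sum_k\frac{\kappa_k}{2}\,\frac{s\mp g}{s(s\mp g)+J_k^2}. \tag{7}
$$

Since $y_-(s)=-y_+(-s)$, we can write $S_\pm=e^{i\vartheta\pm r}$ for real $\nu$. Each term of $y_+$ is $(\kappa_k/2)/[s+J_k^2/(s-g)]$ and has negative real part, so $r>0$. It follows that

$$
\delta a_{\rm out}(\nu)=e^{i\vartheta}\big[\cosh r\;\delta a_{\rm in}(\nu)+\sinh r\;\delta a_{\rm in}^\dagger(-\nu)\big]. \tag{8}
$$

The power gain is $G(\nu)=\cosh^2 r(\nu)$, which is even in $\nu$.

## IV. Device design

The resonances of the pumped amplifier can be placed at will.

**Result 1** (Appendices A and B). *Choose $g>0$ and any positive numbers $\nu_j,\gamma_j$, $j=1,\dots,n$. Let*

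$$
D(s)=\prod_{j=1}^n\big[(s+\gamma_j)^2+\nu_j^2\big].
$$

*There are positive $J_k,\kappa_k$ for which the operating point is linearly stable and*

$$
S_+(s)=\frac{g+2(s-g)R(s)}{2s-g},\qquad R(s)=\frac{D(g-s)}{D(s)}. \tag{9}
$$

*This amplifier satisfies*

$$
\int_{-\infty}^{\infty}r(\nu)\,\frac{d\nu}{2\pi}=ng,\qquad g\tau=1-\frac{D(0)}{D(g)}. \tag{10}
$$

The circuit parameters follow from the increasing function

$$
\psi(\mu)=\sum_{j=1}^n\sum_\pm\arctan\frac{\mu\pm\nu_j}{\gamma_j+g/2}-\arctan\frac{g}{2\mu},\qquad\mu>0,
$$

through

$$
\psi(\mu_k)=\big(k-\tfrac12\big)\pi,\qquad J_k^2=\mu_k^2+\frac{g^2}{4},\qquad \kappa_k=\frac{4\mu_k^2}{J_k^2\,\psi'(\mu_k)}. \tag{11}
$$

The function $\rho(\nu)=\ln|R(-i\nu)|$ is a sum of positive peaks,

$$
\rho(\nu)=\sum_j\big[f_j(\nu-\nu_j)+f_j(\nu+\nu_j)\big],\qquad f_j(x)=\frac12\ln\frac{x^2+(\gamma_j+g)^2}{x^2+\gamma_j^2}. \tag{12}
$$

With $\lambda=g/\sqrt{4\nu^2+g^2}$, the triangle inequality applied to Eq. (9) gives

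$$
\sqrt{e^{2\rho}-\tfrac13}\;\le\; e^\rho\sqrt{1+3\lambda^2}-\lambda\;\le\; e^{r}\;\le\; e^\rho\sqrt{1+3\lambda^2}+\lambda, \tag{13}
$$

where the leftmost step is the Cauchy–Schwarz inequality. Far from the pump $r\approx\rho$, which is the additivity announced in Sec. II.

## V. Gain and bandwidth

### A. Limit for arbitrary networks

Consider any finite network of linear and Kerr resonators. It may have nonreciprocal couplings, several ports and internal loss. Assume that the pump amplitudes $\alpha_j(t)$ are constant or periodic in some rotating frame, and that the linearized dynamics is exponentially stable. Define the total Kerr shift

$$
g_{\rm tot}=\sum_j|K_j|\;\overline{|\alpha_j(t)|^2},
$$

where the bar is a time average.

A pump with period $2\pi/\Omega$ mixes frequencies that differ by multiples of $\Omega$, so these must not be counted as separate channels. We call a finite union of intervals *admissible* if it contains no two such frequencies. For two tones, any band narrower than their detuning is admissible. For one tone there is no restriction.

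**Result 2** (Appendix C). *Let $G(\nu)\ge1$ be the phase-preserving power gain between any two ports, or in reflection, on an admissible set $I$. Then*

$$
\int_I\mathrm{arccosh}\sqrt{G(\nu)}\;\frac{d\nu}{2\pi}\;\le\;g_{\rm tot}. \tag{14}
$$

Setting $G\ge G_0$ and $g_{\rm tot}\le ng$ gives the upper bound in Eq. (1). By Eq. (10), **every amplifier of Result 1 attains equality in Eq. (14)** when $I$ is the whole axis.

The bound is consistent with the gain-independent bandwidths of Refs. [8,9]. In those schemes the pump strength grows with the gain.

### B. Flat gain at the limit

It remains to concentrate the area in Eq. (10) into a flat band. We use a uniform comb,

$$
\nu_j=(m+j)\delta,\qquad\gamma_j=\frac{\delta\ln n}{4\pi},\qquad m=\big\lceil\sqrt{n\ln n}\,\big\rceil. \tag{15}
$$

**Result 3** (Appendix D). *Fix $G_0>1$ and let $\epsilon_n=\sqrt{\ln n/n}$. There is a constant $A$, depending only on $G_0$, with the following property. For all sufficiently large $n$, the design (15) with $\delta=\pi g/(r_0+A\epsilon_n)$ is linearly stable, has a unique pump steady state, and satisfies*

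$$
r_0\le r(\nu)\le r_0+2A\epsilon_n\qquad\text{for}\quad(2m+1)\delta\le|\nu|\le n\delta .
$$

The two lobes have total width $B=(n-2m-1)g/(r_0+A\epsilon_n)$, which proves the lower bound in Eq. (1). Both the ripple and the relative distance to the optimum vanish as $n$ grows. This realizes, for parallel dimers, the merging of modes anticipated in Ref. [3].

### C. Four dimers

A small bank already exceeds what any single dimer can do. Take

$$
\nu_j/g=(2.99,\;3.63,\;4.37,\;5.01),\qquad\gamma_j/g=(0.13,\;0.22,\;0.22,\;0.13). \tag{16}
$$

**Result 4** (Appendix E). *The design (16) is linearly stable, has a unique pump steady state, and satisfies*

$$
20\ {\rm dB}<G(\nu)<23.7\ {\rm dB}\qquad\text{for}\quad2.9\,g\le|\nu|\le5.1\,g .
$$

To set a scale, we estimate the Kerr shift in Ref. [2], where it is not quoted. That dimer had linewidths of 148 and 139 MHz, with mean $\bar\kappa/2\pi\approx143.5$ MHz. For a pump stored in one half of the dimer, the usual two-mode formula is $\sqrt G=(\bar\kappa^2+g^2)/(\bar\kappa^2-g^2)$. A gain of 23.2 dB then corresponds to $g/2\pi\approx134$ MHz. We use 130 MHz.

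Table I lists the parameters from Eqs. (4) and (11). The first dimer is close to the measured one, which had $J/2\pi=335$ MHz and a total coupling of 287 MHz.

**Table I.** Rounded parameters of the four-dimer design. The last two columns assume $g/2\pi=130$ MHz.

| $k$ | $J_k/g$ | $\kappa_k/g$ | $K_k/K_1$ | $J_k/2\pi$ (MHz) | $\kappa_k/2\pi$ (MHz) |
|---|---|---|---|---|---|
| 1 | 2.601 | 2.003 | 1 | 338 | 260 |
| 2 | 3.686 | 1.226 | 3.28 | 479 | 159 |
| 3 | 4.669 | 1.265 | 5.11 | 607 | 164 |
| 4 | 6.373 | 6.307 | 1.91 | 828 | 820 |

The gain exceeds 20 dB from 377 to 663 MHz on either side of the pump. Table II compares this with the measured dimer and with Eq. (14). The bank uses four pumped resonators and is about 30 times wider than the measured device, so its bandwidth per unit of total Kerr shift is almost eight times larger.

**Table II.** Total bandwidth at 20 dB, counting both lobes. Calculated entries assume a mean Kerr shift of at most 130 MHz per resonator.

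| Amplifier | Bandwidth (MHz) | Status |
|---|---|---|
| Dimer of Ref. [2] | $2\times9.2$ | measured, at half maximum (20.2 dB) |
| One Kerr resonator, any matching and pump | $\le273$ | Eq. (14) |
| Two Kerr resonators, any matching and pump | $\le546$ | Eq. (14) |
| **Four-dimer bank, one pump** | $\ge\mathbf{572}$ | Result 4 |
| Four Kerr resonators, any matching and pump | $\le1092$ | Eq. (14) |

## VI. Noise characterization

Although the circuit contains $2n$ resonators, Eq. (8) couples each signal frequency to a single idler. For vacuum at the idler frequency and no internal loss, the added noise referred to the input is

$$
N_{\rm add}=\frac{\sinh^2r}{2\cosh^2r}=\frac12\Big(1-\frac1G\Big).
$$

This is the quantum limit [16], and it holds at every $\nu\neq0$. The additional idlers of the double-pumped scheme [9] do not appear.

Like other reflection amplifiers, the bank is sensitive to errors in its admittance. Differentiating Eq. (7) gives $|\delta r|\le\sqrt G\,|\delta y_+/y_+|$ to first order, independently of $n$. At 20 dB, an error of 1% in $y_+$ changes the gain by up to 0.9 dB.

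## VII. Conclusion

The total Kerr shift bounds the integrated gain of any stable network of Kerr resonators, and a parallel bank of dimers with one port and one pump attains this bound exactly. With a comb of resonances the bank also attains, asymptotically, the largest possible flat bandwidth. Four dimers suffice to exceed every one- or two-resonator Kerr amplifier at the same shift per resonator.

These results are theoretical; we report no measurement or simulation. The advantage holds at fixed Kerr shift per resonator and is not an absolute bandwidth record, since matched and traveling-wave amplifiers have reached wider bands [5,10]. The model requires all rates to be small compared with $\omega_p$, so it does not address the 1–10 GHz coverage envisaged in Ref. [2]. The largest rates in Table I are about 14% of a 6 GHz pump frequency. A layout would therefore have to correct for counter-rotating terms and higher modes, and allow the resonator frequencies to be trimmed. Saturation power remains to be studied.

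## References

1. C. Eichler *et al.*, Phys. Rev. Lett. **113**, 110502 (2014).
2. P. Winkel *et al.*, Phys. Rev. Applied **13**, 024015 (2020); arXiv:1909.08037.
3. V. V. Sivak *et al.*, Phys. Rev. Applied **13**, 024014 (2020).
4. C. Ahn and V. Manucharyan, arXiv:2610.27743.
5. T. Roy *et al.*, Appl. Phys. Lett. **107**, 262601 (2015).
6. O. Naaman and J. Aumentado, PRX Quantum **3**, 020201 (2022).
7. B. Chesca *et al.*, arXiv:2610.29901.
8. A. Metelmann *et al.*, arXiv:2208.00024.
9. N. Zapata *et al.*, arXiv:2601.00078.
10. C. Macklin *et al.*, Science **350**, 307 (2015).
11. R. M. Fano, J. Franklin Inst. **249**, 57 (1950).
12. E. S. Kuh and M. Fukada, IRE Trans. Circuit Theory **8**, 410 (1961); R. M. Aron, Ph.D. thesis, Caltech (1961).
13. D. Nie and B. M. Hochwald, IEEE Trans. Circuits Syst. I **62**, 995 (2015).
14. B. Kraus, K. Hammerer, G. Giedke, and J. I. Cirac, Phys. Rev. A **67**, 042314 (2003).
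15. S. Darlington, J. Math. Phys. (MIT) **18**, 257 (1939).
16. C. M. Caves, Phys. Rev. D **26**, 1817 (1982).
17. F. R. Gantmacher, *The Theory of Matrices*, Vol. 2 (Chelsea, 1959), Ch. XV.

## Appendix A: Synthesis of the dimer bank

Put $u=s-g/2$ and split $D$ into even and odd parts,

$$
D(s)=E(u^2)+u\,O(u^2).
$$

As a polynomial in $u$, it is real, monic of degree $2n$, and has all its zeros in ${\rm Re}\,u<0$. For such a polynomial the Hermite–Biehler theorem [17] states that

$$
\varphi(z)=\frac{O(z)}{E(z)}=\sum_{k=1}^n\frac{c_k}{z+e_k},\qquad c_k>0,\quad0<e_1<\dots<e_n .
$$

The function $\varphi$ decreases from $0$ to $-\infty$ on $(-\infty,-e_n)$, and from $+\infty$ to $-\infty$ between consecutive poles. The equation $\varphi=-2/g$ therefore has $n$ simple negative roots $z=-\mu_k^2$. These are all the zeros of the monic polynomial $E+gO/2$.

At each root, $\varphi/(1+g\varphi/2)$ has residue $-4/(g^2\varphi')>0$. We can thus define positive $\kappa_k$ by

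$$
\frac{O(z)}{E(z)+gO(z)/2}=\sum_k\frac{\kappa_k/2}{z+\mu_k^2}. \tag{A1}
$$

Set $J_k^2=\mu_k^2+g^2/4$. Then $s(s-g)+J_k^2=u^2+\mu_k^2$, and

$$
Q(s):=\prod_k\big[s(s-g)+J_k^2\big]=E+\tfrac g2O,\qquad y_+=\frac{(u-g/2)\,O}{Q}.
$$

Consequently,

$$
Q\,(1+y_+)=D(s),\qquad Q\,(1-y_+)=E-uO+gO. \tag{A2}
$$

Substituting $E-uO=D(g-s)$ and $O=[D(s)-D(g-s)]/(2s-g)$ gives Eq. (9).

To obtain Eq. (11), set $u=i\mu$ and write $D=|D|e^{i\theta(\mu)}$, where $\theta$ is the double sum in $\psi$. The left-hand side of Eq. (A1) equals $1/(\mu\cot\theta+g/2)$. Its poles occur where $\cot\theta=-g/2\mu$, that is, at $\psi=(k-\frac12)\pi$. There the derivative of $\mu\cot\theta$ with respect to $z=-\mu^2$ is $J_k^2\psi'/2\mu_k^2$. Its inverse is the residue $\kappa_k/2$.

## Appendix B: Stability and integrated gain

In each quadrature, the drift matrix of Eq. (6) consists of $n$ uncoupled $2\times2$ blocks and a rank-one port term. By the matrix determinant lemma, its characteristic polynomial is

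$$
D_\pm(s)=\big[1+y_\pm(s)\big]\prod_k\big[s(s\mp g)+J_k^2\big].
$$

Equation (A2) gives $D_+=D$, so the $+$ quadrature is stable.

For the $-$ quadrature without input,

$$
\frac{d}{dt}\sum_k\big(|a_k^-|^2+|b_k^-|^2\big)=-2g\sum_k|b_k^-|^2-\Big|\sum_k\sqrt{\kappa_k}\,a_k^-\Big|^2 .
$$

An eigenvector that does not decay must have all $b_k^-=0$. Equation (6) then forces all $a_k^-=0$. This quadrature is therefore stable too.

From $y_-(-s)=-y_+(s)$ we have $S_+(s)=D_-(-s)/D_+(s)$, and hence $e^r=|D_-(i\nu)/D_+(i\nu)|$. The zeros of $D_\pm$ sum to the trace of the drift matrix, which is $-\frac12\sum_k\kappa_k\pm ng$. For $p,q$ with positive real parts, and symmetric integration limits,

$$
\int\ln\left|\frac{i\nu+p}{i\nu+q}\right|\frac{d\nu}{2\pi}=\frac{{\rm Re}\,p-{\rm Re}\,q}{2}.
$$

Summing over the zeros gives $\int r\,d\nu/2\pi=ng$.

Finally, $y_+(0)=-g\tau$, so $S_+(0)=(1+g\tau)/(1-g\tau)$. Equation (9) gives $S_+(0)=2R(0)-1$. Equating the two proves the second identity in Eq. (10).

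## Appendix C: Bandwidth limit

**Linearized network.** Collect the resonator fluctuations in a vector $c$, and treat loss channels as extra ports. Up to a constant unitary transformation of the outputs,

$$
\dot c=-ih(t)\,c-i\Lambda(t)\,c^\dagger-\tfrac12C^\dagger Cc-C^\dagger c_{\rm in},\qquad c_{\rm out}=c_{\rm in}+Cc .
$$

Here $h$ is Hermitian and $\Lambda$ is symmetric. For Kerr resonators $\Lambda=-{\rm diag}(K_j\alpha_j^2)$, so $g_{\rm tot}$ is the time average of the trace norm $\|\Lambda\|_1$. The proof uses only this average, and so it applies equally to three-wave mixing.

Treat the two halves of $z=(c,c^\dagger)$ as independent complex amplitudes. Define

$$
W=\begin{pmatrix}0&-i\Lambda\\ i\Lambda^*&0\end{pmatrix},\qquad\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

The matrix $W$ is Hermitian, and its positive eigenvalues sum to $\|\Lambda\|_1$. Any two solutions $z,z'$ satisfy

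$$
\frac{d}{dt}z^\dagger\sigma z'=z_{\rm in}^\dagger\sigma z'_{\rm in}-z_{\rm out}^\dagger\sigma z'_{\rm out}, \tag{C1}
$$

$$
\frac{d}{dt}z^\dagger z'=z_{\rm in}^\dagger z'_{\rm in}-z_{\rm out}^\dagger z'_{\rm out}+2z^\dagger Wz'. \tag{C2}
$$

By stability, an input $e^{-i\nu t}\xi(t)$ with $\xi$ periodic produces a stationary output $e^{-i\nu t}[S(\nu)\xi](t)$. We use the mean-square norm over one period. For a single tone, $\xi$ is a constant vector and $S$ is a finite matrix.

The operator $S(\nu)$ is continuous in $\nu$. It is the identity plus a compact operator, because the resonator response has a square-integrable derivative. Exponential stability also gives $|z(t)|\le M\|\xi\|$ for a constant $M$ independent of $\nu$.

**Step 1: the gain bounds the norm of $S$ from below.** Averaging Eq. (C1) over a period gives $S^\dagger\sigma S=\sigma$. Thus $S$ is injective, and invertible by the Fredholm alternative. It follows that $P=S^\dagger S$ obeys $\sigma P\sigma=P^{-1}$. Writing $\|S\|=e^{\ell}$, the spectrum of $P$ lies in $[e^{-2\ell},e^{2\ell}]$.

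Let $\xi_0$ be a unit tone at the signal input, so that $\sigma\xi_0=\xi_0$. The squared norm of the upper half of $S\xi_0$ is at least $G$, and by Eq. (C1) that of the lower half is smaller by exactly one. Therefore

$$
2G-1\le\langle\xi_0,P\xi_0\rangle=\tfrac12\langle\xi_0,(P+P^{-1})\xi_0\rangle\le\cosh2\ell .
$$

This says that $\ell(\nu)\ge\mathrm{arccosh}\sqrt{G(\nu)}$.

**Step 2: the pump bounds the integral of $\ell$.** Take $I$ bounded; the unbounded case follows by monotone convergence. Let $T$ be a multiple of the pump period, and consider all frequencies $\nu_l=2\pi l/T$ in $I$.

For each $l$, choose a unit vector $\xi_l$ with $\|S(\nu_l)\xi_l\|=e^{\ell(\nu_l)}$. Such a vector exists because $P-1$ is compact, and $P=1$ if $\ell=0$. Form the stationary solution with input $T^{-1/2}e^{-i\nu_lt}\xi_l(t)$. Since $I$ is admissible, these inputs are orthonormal on $[0,T]$. The outputs are orthogonal, with squared norms $e^{2\ell(\nu_l)}$.

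Arrange the solutions as the columns of matrices $Z,Z_{\rm in},Z_{\rm out}$. For $\varepsilon>0$ define the positive matrix

$$
F(t)=\varepsilon+Z^\dagger(t)Z(t)+\int_0^tZ_{\rm out}^\dagger Z_{\rm out}\,dt'+\int_t^TZ_{\rm in}^\dagger Z_{\rm in}\,dt' .
$$

Equation (C2) gives $\dot F=2Z^\dagger WZ$. Since $F\ge Z^\dagger Z$, we have $0\le ZF^{-1}Z^\dagger\le1$. Hence

$$
\frac{d}{dt}\ln\det F=2\,{\rm Tr}\big(W\,ZF^{-1}Z^\dagger\big)\le2\|\Lambda(t)\|_1 .
$$

At the end points, $F(0)=1+\varepsilon+Z^\dagger(0)Z(0)$ and $F(T)\ge{\rm diag}(e^{2\ell(\nu_l)})$. Integrate over $[0,T]$, let $\varepsilon\to0$, and use $\ln\det(1+Z^\dagger Z)\le{\rm Tr}\,Z^\dagger Z$. This gives

$$
2\sum_l\ell(\nu_l)\le2Tg_{\rm tot}+{\rm Tr}\,Z^\dagger(0)Z(0).
$$

The matrix $Z(0)$ has $O(T)$ columns, each of squared norm at most $M^2/T$, so the last term stays bounded. Dividing by $2T$ and letting $T\to\infty$ gives $\int_I\ell\,d\nu/2\pi\le g_{\rm tot}$. Together with Step 1, this proves Eq. (14).

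## Appendix D: Flat gain from a uniform comb

All peaks in Eq. (12) now have the same shape $f$, with $\gamma_j=\gamma$. Their centers $\pm\nu_j$ lie on the lattice $\delta\mathbb Z$. For the complete lattice, the product formula for $\sinh$ gives

$$
\rho_\infty(\nu)=\sum_{l\in\mathbb Z}f(\nu-l\delta)=\ln\left|\frac{\sinh[\pi(\gamma+g+i\nu)/\delta]}{\sinh[\pi(\gamma+i\nu)/\delta]}\right| .
$$

With $q=e^{-2\pi\gamma/\delta}=n^{-1/2}$, it follows that

$$
\big|\rho_\infty-\pi g/\delta\big|\le\ln\frac{1+q}{1-q}. \tag{D1}
$$

For $(2m+1)\delta\le\nu\le n\delta$, every missing lattice point is at least $(m+1)\delta$ away from $\nu$. Since $f(x)\le g(2\gamma+g)/2x^2$,

$$
0\le\rho_\infty-\rho\le\frac{g(2\gamma+g)}{\delta^2}\sum_{l>m}\frac1{l^2}\le\frac{g(2\gamma+g)}{m\delta^2}=:\eta. \tag{D2}
$$

In the same interval $\lambda\le g/4m\delta$, so Eq. (13) gives $|r-\rho|=O(g/m\delta)$.

Restrict $\pi g/\delta$ to $[r_0,r_0+1]$. All three errors are then $O(\epsilon_n)$ uniformly, so $|r-\pi g/\delta|\le A\epsilon_n$ with $A$ depending only on $r_0$. Choosing $\pi g/\delta=r_0+A\epsilon_n$, which is allowed for large $n$, gives the stated bounds.

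The estimate used in Eq. (D2) also gives $\rho(0)\le\eta$. By Eq. (10), $g\tau=1-e^{-\rho(0)}\le\eta\to0$, so the pump steady state is unique for large $n$. Stability follows from Result 1.

## Appendix E: Four-dimer design

Set $g=1$ and $X=(\nu-4)^2$. The band $2.9\le\nu\le5.1$ corresponds to $0\le X\le1.21$. By Eq. (12),

$$
e^{2\rho}=\frac{P_1(X)}{P_0(X)}\,\mathcal M(\nu),\qquad\mathcal M(\nu)=\prod_j\Big[1+\frac{1+2\gamma_j}{(\nu+\nu_j)^2+\gamma_j^2}\Big],
$$

where

$$
\begin{aligned}
P_1&=(X^2+2.703X+1.6253^2)(X^2+0.5136X+2.297^2),\\
P_0&=(X^2-0.177X+0.1853^2)(X^2-2.0064X+1.037^2).
\end{aligned}
$$

The factor $\mathcal M$ decreases with $\nu$. Its values at the band edges give $1.068<\mathcal M<1.123$. The rounding of the coefficients below is much smaller than the margins in the inequalities.

**Lower bound.** Expanding the products,

$$
P_1-375P_0=0.091-X\,p(X),\qquad p=374X^3-821.992X^2+540.008X-112.830 .
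$$

The cubic $p$ has its only local maximum at $X\approx0.497$, where $p\approx-1.57$. At the end points, $p(0)<0$ and $p(1.21)\approx-0.33$. Thus $p<0$ throughout the band, and $P_1/P_0>375$.

This gives $e^{2\rho}>400.5$. By Eq. (13), $G>(e^{2\rho}-\frac13+2)/4>100$.

**Upper bound.** Completing the square,

$$
\frac{750P_0-P_1}{749}=(X^2-1.095305X+0.127338)^2+0.002150-0.001482X .
$$

This is positive for $X\le1.21$, so $e^{2\rho}<750\times1.123$. With $\lambda<0.17$, Eq. (13) gives $e^r<30.45$. Hence $G<233$, which is below 23.7 dB.

**Pump state.** Equation (10) gives $g\tau=0.300<\sqrt3/2$, so the steady state is unique. Table I reproduces this value through Eq. (5). It also satisfies the trace identity $\sum_k\kappa_k=2ng+4\sum_j\gamma_j=10.8\,g$.

## Appendix F: Dimers with two nonlinear resonators

Add the terms $2g_aa_k^\dagger a_k-\frac12K'_ka_k^{\dagger2}a_k^2$ to Eq. (2), with $0<g_a<g$. A steady state with Kerr shifts $g$ in $b_k$ and $g_a$ in $a_k$ has

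$$
\alpha_k=\frac{ig\beta_k}{J_k},\qquad\beta_k=-\frac{\sqrt{\kappa_k}\,J_k\,w}{J_k^2-gg_a}.
$$

It is realized by choosing $K_k=g/|\beta_k|^2$ and $K'_k=g_a/|\alpha_k|^2$. Because $\alpha_k$ is in quadrature with $\beta_k$, the only change to Eq. (6) is a term $\mp g_aa_k^\pm$ in $\dot a_k^\pm$.

Define $\bar g=(g+g_a)/2$ and $u=s-(g-g_a)/2$. Then

$$
y_+=\sum_k\frac{\kappa_k}{2}\,\frac{u-\bar g}{u^2+\mu_k^2},\qquad J_k^2=\mu_k^2+\bar g^2>gg_a .
$$

Appendix A applies with this $u$ and with $g/2$ replaced by $\bar g$ in Eq. (A1). It gives $D_+=D$ and

$$
S_+=R+\frac{\bar g\,(1-R)}{u},\qquad R=\frac{D(g-g_a-s)}{D(s)}.
$$

For the $-$ quadrature, let $\Gamma_{kl}=\sqrt{\kappa_k\kappa_l}/2$ and $v=s+(g-g_a)/2$. Eliminating the $a_k^-$, an eigenvector $x_k=b_k^-/J_k$ obeys

$$
\big[v^2+v\,\Gamma+{\rm diag}(\mu_k^2)+\bar g\,\Gamma\big]x=0 .
$$

Multiplying by $x^\dagger$ gives a quadratic in $v$ with nonnegative linear coefficient and positive constant term. Hence ${\rm Re}\,v\le0$, so ${\rm Re}\,s<0$ and the operating point is stable.

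The peaks in Eq. (12) keep their form, with $g$ replaced by $g-g_a$. Since $K'_k/K_k=g_aJ_k^2/g^3$, comparable Kerr coefficients correspond to $g_a\sim g^3/J_k^2$, which is a small correction for $J_k\gg g$. The uniqueness criterion of Sec. III was derived for linear $a_k$ and is not claimed for this variant.
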